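\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\kk}{{\underline{k}}}
\newcommand{\syf}{\mathcal{S}}
\newcommand{\HH}{H\!\!H}
\newcommand{\Hr}{\overline{H}{}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\egd}{egd}

\title{Colored quantum categorifications of the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Robert and Wagner that their colored $\gl_0$-homologies are knot invariants, by identifying them with the reduced colored HOMFLY--PT homologies. On every non-trivial knot, these categorifications of the Alexander polynomial are pairwise non-isomorphic. The same method computes the symmetric $\gl_N$-homologies of knots in all colors and shows that each of them detects the unknot.
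\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Context}
The Alexander polynomial $\Delta_K(q)$ of a knot $K$ occurs infinitely many times among quantum invariants. For every $k\geq 1$, the reduced HOMFLY--PT polynomial of $K$ colored by the $k$th exterior power specializes at $a=1$ to $\Delta_K(q^k)$. This follows from work of Morton--Lukac and Torres, see \cite[\S6.3]{RW}.

Robert and Wagner \cite{RW} categorified the case $k=1$. They attach a finite dimensional space $\syf_0(\Gamma)$ to a vinyl graph $\Gamma$ with a base point, and assemble these spaces into the $\gl_0$-homology of a braid closure. This homology is the limit of a spectral sequence which starts at the reduced triply graded homology. Beliakova, Putyra, Robert and Wagner \cite{BPRW} later found a second spectral sequence, from $\gl_0$-homology to knot Floer homology, in answer to a conjecture of Dunfield, Gukov and Rasmussen \cite{DGR}.

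Two conjectures are stated in \cite{RW}. The first (\S3.4) predicts the graded dimension of $\syf_0(\Gamma)$ for an arbitrary base point. It is established there for base points close to the boundary of the annulus. The second (\S6.3) predicts that the construction gives a knot invariant in every color $k$. Robert and Wagner also ask whether the resulting categorifications would all be equivalent.

\subsection*{Main results}
We prove both conjectures and answer the question in the negative. All coefficients are rational.

\begin{theo}[Theorem \ref{thm:main} and Corollary \ref{cor:main}]
For every $k\geq1$, the $k$-colored $\gl_0$-homology $H^k_{\gl_0}(K)$ is a knot invariant with Euler characteristic $\Delta_K(q^k)$. It is isomorphic to the reduced $k$-colored HOMFLY--PT homology of $K$, with its two homological gradings merged. If $K$ is non-trivial, then
\[\dim H^{k+1}_{\gl_0}(K)\geq 3\dim H^{k}_{\gl_0}(K).\]
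\end{theo}

Read in the other direction, the theorem computes the reduced colored HOMFLY--PT homology of Wedrich \cite{Wed}, up to one grading, from a complex of finite dimensional spaces in which no Hochschild homology appears. The first conjecture is Theorem \ref{thm:dim}.

The method also applies to the symmetric $\gl_N$-homologies of Cautis \cite{Cau} and Robert--Wagner \cite{RWsym}. For $N=2$ these categorify the colored Jones polynomials.

\begin{theo}[Theorem \ref{thm:glN}]
For all $N,k\geq1$, the $k$-colored symmetric $\gl_N$-homology of a knot is obtained from its colored HOMFLY--PT complex by a change of coefficient ring. Its dimension detects the unknot.
\end{theo}

These results complete the colored part of the program of \cite{RW}, and their scope is limited to it. The invariants turn out to be known ones, and our proofs of invariance and growth rely on Wedrich's theorems about them. Links and integer coefficients are not treated.

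\subsection*{Details of the construction}
Following \cite{Cau,RWsym,RW}, we let derivations act on the Hochschild homology of Soergel bimodules. The proof has two steps.

First, for a suitable derivation $V$, the Hochschild homology of a graph is a free resolution of $\syf_0(\Gamma)$. For a base point on the rightmost strand this is proved in \cite[\S5]{RW} by reducing graphs. We use commutative algebra instead, and the position of the base point then plays no role.

Second, derivations slide through crossings up to homotopy, just as polynomials do. The derivation $V$ has a component on each strand of the braid. If the closure is a knot, all these components can be moved to the marked strand. There, their only effect is to pass from the unreduced theory to the reduced one.

\begin{itemize}
\item Section \ref{sec:reminder} fixes notation and states the results that we quote.
\item Section \ref{sec:resolution} resolves $\syf_0(\Gamma)$ and computes its graded dimension.
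\item Section \ref{sec:sliding} moves derivations along a braid.
\item Section \ref{sec:gl0} proves the main theorem.
\item Section \ref{sec:general} treats $\gl_N$ and indicates the limits of the method.
\item Section \ref{sec:examples} contains examples.
\end{itemize}

\section{A reminder on vinyl graphs and Soergel bimodules}\label{sec:reminder}

\subsection{State spaces}
We use the terminology of \cite[\S1]{RW} for MOY graphs.

\begin{notation}
Let $\kk$ be a sequence of positive integers with sum $n$. We put $A_\kk=\QQ[x_1,\dots,x_n]^{S_\kk}$, with $\deg x_i=2$. We write $\Lambda=A_{(n)}$ and $p_j=x_1^j+\dots+x_n^j$. A prime denotes the quotient by $p_1$, so $A'_\kk$ is a polynomial algebra in $n-1$ variables. Left and right multiplication by $a$ on a bimodule are denoted by $a^L$ and $a^R$.
\end{notation}

Let $\Gamma$ be a braid-like MOY graph with labels $\kk$ at the top and at the bottom. Give each edge an alphabet whose size is its label. The commutative algebra $B(\Gamma)$ is generated by the symmetric polynomials in these alphabets. Its relations say that, at each vertex, the alphabet of the big edge is the union of the other two. It is a bimodule over $A_\kk$, the top acting on the left and the bottom on the right. It is free of finite rank on each side, and the two actions agree on $\Lambda$. Its grading is shifted by $q^{-ab}$ for each vertex which splits $a+b$ into $a$ and $b$.

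A \emph{coloring} $c$ replaces each alphabet by a subset of $\{x_1,\dots,x_n\}$ of the same size, compatibly with the vertices, so that the bottom edges form a partition. It is \emph{standard} if this is the partition defining $A_\kk$, and \emph{closed} if the top and bottom partitions agree. Let $Q(c)$ be the product of the $x_i-x_j$, over all split vertices, with $x_i$ on the left small edge and $x_j$ on the right one.

Reading $\Gamma$ upwards, a merge does not change the algebra, and a split is a base change of the Frobenius extension $A_{(a+b)}\subset A_{(a,b)}$. So $B(\Gamma)$ is a Frobenius algebra over the bottom copy of $A_\kk$, with trace
\begin{equation}\label{eq:trace}
\varepsilon(f)=\sum_{c\text{ standard}}\frac{f(c)}{Q(c)}.
\end{equation}
The evaluation of \cite[\S2.5]{RW} is the symmetric polynomial
\[\langle f\rangle=\sum_{c\text{ closed}}\frac{f(c)}{Q(c)}.\]

A \emph{marked vinyl graph} of level $n$ is the annular closure of such a graph, with a base point on an edge of label $1$. We always cut it open along the ray through the base point, and use the same letter for the open graph. The marked edge then carries one of the variables $x_i$. We call it $x_\star$; it belongs to $A_\kk$.

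\begin{dfn}[{\cite[\S\S2.5, 3.2, 3.4]{RW}}]\label{dfn:S0}
The space $\syf_0(\Gamma)$ is the quotient of $q^{n-1}B(\Gamma)$ by the radical of the form
\[(f,g)\longmapsto\text{constant term of }\langle x_\star^{n-1}fg\rangle .\]
The \emph{expected graded dimension} is $\egd(\Gamma)=a_n/[n]$. Here $a_n$ is the coefficient of the circle of label $n$ when the closure of $\Gamma$ is expanded in nested circles by the MOY relations.
\end{dfn}

\subsection{Rickard complexes}
Fix $k\geq 1$. Let $\beta$ be a braid on $m$ strands of label $k$, and let $n=mk$. Let $L_r$ be the ladder on two strands of label $k$ which has two opposite rungs of label $r$. Up to an overall shift, a positive crossing is sent to the Rickard complex
\[B(L_k)\to q^{-1}B(L_{k-1})\to\dots\to q^{-k}B(L_0).\]
A negative crossing is sent to the mirror complex, with opposite shifts. The tensor product of these is a complex $C(\beta)$ of bimodules over $A_{(k,\dots,k)}$. Let $w$ be the automorphism of this algebra which permutes the alphabets $\XX_1,\dots,\XX_m$ as $\beta$ permutes the strands. We need two standard facts.
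\begin{itemize}
\item[(R1)] The complexes $C(\beta)$ and $C(\beta^{-1})$ are inverse to each other up to homotopy \cite{CR,CK,WW}.
\item[(R2)] The endomorphisms $a^R$ and $w(a)^L$ of $C(\beta)$ are homotopic for every $a$ \cite{RoW,HRW}.
\end{itemize}

\subsection{Hochschild homology}
Let $A$ be a polynomial algebra on homogeneous generators $a_1,\dots,a_r$, and let $M$ be a graded bimodule. Then $\HH_*(A,M)$ is the homology of
\[M\otimes{\textstyle\bigwedge}(\theta_1,\dots,\theta_r),\qquad \partial=\sum_i(a_i^L-a_i^R)\frac{\partial}{\partial\theta_i},\]
where $\theta_i$ has the internal degree of $a_i$. The two actions of $A$ agree on homology. A derivation $v$ of $A$ gives an operator
\[\iota_v=\sum_i v(a_i)^L\frac{\partial}{\partial\theta_i}.\]
It squares to zero and anticommutes with $\partial$, so it acts on $\HH_*(A,M)$.

For $\eta\in\Ext^1_{A\otimes A}(M,M_1)$, let $\eta_*\colon\HH_j(A,M)\to\HH_{j-1}(A,M_1)$ be the connecting map. Define two classes in $\Ext^1_{A\otimes A}(M,M)$ by deforming the bimodule $M\oplus M\epsilon$, where $\epsilon^2=0$:
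\begin{itemize}
\item for $v^L$, the left action of $a$ becomes $a^L+\epsilon\, v(a)^L$;
\item for $v^R$, the right action of $a$ becomes $a^R-\epsilon\, v(a)^R$.
\end{itemize}
For $M=A$, the map $f\mapsto f-\epsilon v(f)$ identifies the two extensions. This gives the usual bijection between derivations and $\Ext^1_{A\otimes A}(A,A)$. In general $v^L=v\otimes\mathrm{Id}_M$ and $v^R=\mathrm{Id}_M\otimes v$.

\begin{lem}\label{lem:iota}
We have $(v^L)_*=(v^R)_*=\iota_v$. Moreover $\iota_v\eta_*=-\eta_*\iota_v$ for every $\eta$.
\end{lem}

\begin{proof}
The Koszul differentials of the two extensions are $\partial+\epsilon\iota_v$ and $\partial+\epsilon\sum_i v(a_i)^R\partial/\partial\theta_i$. Their coefficients of $\epsilon$ agree on homology. For the second claim, $\iota_v$ acts compatibly on the three Koszul complexes of an extension, and anticommutes with their differentials.
\end{proof}

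\begin{lem}\label{lem:rings}
Let $A\subset\widetilde A$ be polynomial algebras with $\widetilde A$ free over $A$, and put $\widetilde M=\widetilde A\otimes_AM\otimes_A\widetilde A$. There is a natural isomorphism
\[\HH_*(\widetilde A,\widetilde M)\simeq\HH_*(A,M)\otimes_A\widetilde A .\]
For a derivation $v$ of $\widetilde A$, it carries $\iota_v$ to $\sum_i\partial/\partial\theta_i\otimes v(a_i)$.
\end{lem}

\begin{proof}
For an $(A,\widetilde A)$-bimodule $X$, the trace property gives $\HH_*(\widetilde A,\widetilde A\otimes_AX)\simeq\HH_*(A,X)$, compatibly with connecting maps. Take $X=M\otimes_A\widetilde A$. The formula for $\iota_v$ follows by applying this to the extension $v^R$ of $X$.
\end{proof}

\begin{prop}\label{prop:free}
The modules $\HH_j(A_\kk,B(\Gamma))$ and $\HH_j(A'_\kk,B(\Gamma)')$ are free of finite rank over $A_\kk$ and $A_\kk'$ respectively.
\end{prop}

\begin{proof}
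Let $R=\QQ[x_1,\dots,x_n]$. Rasmussen proved that the Hochschild homology of a Soergel bimodule is free over $R$ (\cite[Proposition 4.6]{Ras}, see also \cite{GHMN}). The bimodule $R\otimes_{A_\kk}B(\Gamma)\otimes_{A_\kk}R$ is a Soergel bimodule \cite{Wil}. By Lemma \ref{lem:rings}, $\HH_j(A_\kk,B(\Gamma))$ is a graded projective module, hence a free one.

Now take $p_1$ as one of the generators. Since $p_1^L=p_1^R$, its Koszul variable $\theta$ does not occur in $\partial$. Since $p_1$ acts injectively on $B(\Gamma)$ and on its Hochschild homology, we get
\begin{equation}\label{eq:reduce}
\HH_*(A_\kk,B(\Gamma))/p_1\simeq\HH_*(A_\kk',B(\Gamma)')\otimes{\textstyle\bigwedge}(\theta).
\end{equation}
The second claim follows.
\end{proof}

\begin{notation}\label{not:tot}
Let $(C,d)$ be a bounded complex of bimodules and $v$ a homogeneous derivation. We denote by $\Tot(C,v)$ the space $\bigoplus_{p,j}\HH_j(A,C^p)$ with differential $d+(-1)^p\iota_v$. An element of $\HH_j(A,C^p)$ of internal degree $e$ has \emph{tridegree} $(p,j,e)$. In $\Tot(C,v)$ it is given the bidegree $(p-j,\,e+j\deg v)$.
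\end{notation}

\subsection{Reduced colored HOMFLY--PT homology}
Mark one strand at the bottom of $\beta$ and call its alphabet $\XX$. Write $A=A_{(k,\dots,k)}=P\otimes U$, where $P$ consists of the symmetric polynomials in $\XX$ and $U$ comes from the other strands. For $B=B(\Gamma)$, put $T(B)=\HH_*(U,B)$. This closes all strands except the marked one.

As generators of $A$ we may take those of $U$ together with the total power sums $p_1,\dots,p_k$. The latter act in the same way on both sides of $B$. Hence
\begin{equation}\label{eq:split}
\HH_*(A,B)=T(B)\otimes{\textstyle\bigwedge}(\theta_1,\dots,\theta_k),
\end{equation}
where $\theta_j$ corresponds to $p_j$. In particular the two actions of $A$ on $T(B)$ agree, and $T(B)$ is free over $A$.

\begin{dfn}
Let $T(\beta)$ be the complex obtained by applying $T$ to each term of $C(\beta)$. The \emph{reduced $k$-colored HOMFLY--PT homology} is the triply graded space
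\[\Hr^k(\beta)=H\big(T(\beta)\otimes_P\QQ\big),\]
where the elements of positive degree of $P$ act on $\QQ$ by zero.
\end{dfn}

By freeness, one may equally set $\XX=0$ before taking Hochschild homology.

\begin{thm}[Wedrich \cite{Wed}]\label{thm:Wed}
Suppose that $\beta$ closes to a knot $K$.
\begin{enumerate}
\item Up to a shift of tridegree which is linear in $m-1$ and in the writhe, $\Hr^k(\beta)$ depends only on $K$.
\item We have $\dim\Hr^{k+l}(K)\geq\dim\Hr^k(K)\cdot\dim\Hr^l(K)$.
\end{enumerate}
\end{thm}

Part (2) combines two results of \cite{Wed}: the color splitting spectral sequences for reduced colored $\mathfrak{sl}_N$-homology, and the identification of that homology with $\Hr^k$ for large $N$.

\begin{rmk}
The marked strand may be any strand of $\beta$. Indeed, by \eqref{eq:split}, the Koszul complex of $p_1(\XX),\dots,p_k(\XX)$ on $\HH_*(A,C(\beta))$ has homology $\Hr^k(\beta)\otimes\bigwedge(\theta_1,\dots,\theta_k)$. This complex is an iterated cone. By (R2), we can replace each $p_j(\XX)$ in turn by $p_j(w(\XX))$ without changing its isomorphism type.
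\end{rmk}

\section{A resolution of $\syf_0(\Gamma)$}\label{sec:resolution}

In this section $\Gamma$ is a marked vinyl graph of level $n$, with an arbitrary base point. Consider the derivation
\[V=\sum_{i=1}^n\frac{\partial}{\partial x_i}-n\frac{\partial}{\partial x_\star}\]
of $A_\kk$. It kills $p_1$, so it descends to $A'_\kk$. For a base point on the rightmost strand, it corresponds to $n$ times the derivation $D^0$ of \cite[\S5]{RW}.

\subsection{The resolution}

\begin{notation}
We write $A=A'_\kk$, $B=B(\Gamma)'$, $r=n-1$ and $F_j=\HH_j(A,B)$. Thus $F_0=B/I$, where $I$ is the ideal generated by the $a^L-a^R$. The $A$-linear dual of a module $M$ is denoted by $M^\vee$, and its $\QQ$-linear dual by $M^*$.
\end{notation}

Since $B$ is commutative, $F=\bigoplus_jF_j$ is a graded commutative algebra, and $\iota_V$ is a derivation of it. For $2\leq j\leq n$, choose homogeneous elements $g_{ji}\in A\otimes A$ with
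\[p_j\otimes1-1\otimes p_j=\sum_{i=1}^rg_{ji}\,(a_i\otimes1-1\otimes a_i).\]
The left-hand side vanishes in $B$, so $\xi_j=\sum_ig_{ji}\theta_i$ defines a class in $F_1$. The image of $g_{ji}$ in $F_0$ is $\partial p_j/\partial a_i$. Therefore
\[\iota_V(\xi_j)=V(p_j)=j\,(p_{j-1}-nx_\star^{j-1}).\]
As $p_1=0$ in $A$, these $r$ elements generate the ideal $J=(x_\star,p_2,\dots,p_{n-1})$. The quotient $A/J$ is the cohomology ring of a variety of partial flags in $\mathbb C^{n-1}$. It is finite dimensional, so the $V(p_j)$ form a regular sequence.

\begin{lem}\label{lem:acyclic}
The complex $(F,\iota_V)$ is a free resolution of the finite dimensional module $M=F_0/\iota_V(F_1)$.
\end{lem}

\begin{proof}
Multiplication by $\xi_j$ is a null-homotopy for $V(p_j)$. So the homology is killed by $J$, and has finite length. By Proposition \ref{prop:free}, $F$ is a complex of free modules in degrees $0,\dots,r$, over a ring of depth $r$. The acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS} says that such a complex, if its homology has finite length, is exact in positive degrees.
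\end{proof}

The next proof uses the duality between the top and bottom Hochschild homology, which also appears in \cite{GHMN}.

\begin{prop}\label{prop:resolution}
The spaces $\syf_0(\Gamma)$ and $q^{n-1}M$ are the same quotient of $q^{n-1}B(\Gamma)$.
\end{prop}

\begin{proof}
The radical in Definition \ref{dfn:S0} contains $p_1$ and the $a^L-a^R$. So both spaces are quotients of $F_0$. We show that the same linear forms on $F_0$ factor through them.

\emph{The dual of $M$.} Let $E=F_0\otimes\bigwedge(\xi_2,\dots,\xi_n)$ be the Koszul complex of the $V(p_j)$ on $F_0$. It is a free resolution of $F_0/JF_0$. The algebra map $E\to F$ is a chain map which lifts the surjection $F_0/JF_0\to M$. In degree $r$ it is multiplication by $\xi=\xi_2\cdots\xi_n$.

On graded modules of finite length, $\Ext_A^r(-,A)$ is naturally isomorphic to the $\QQ$-linear dual, up to a shift. Computing it with $F$ gives a surjection $F_r^\vee\to M^*$. Computing it with $E$ gives the surjection
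\[F_0^\vee\to(F_0/JF_0)^*,\qquad\varphi\mapsto\lambda\circ\varphi,\]
where $\lambda$ is a homogeneous generator of the $A$-module $(A/J)^*$. Comparing the two, we find that $M^*$ consists of the forms
\[f\longmapsto\lambda\big(\psi(\xi f)\big),\qquad\psi\in F_r^\vee .\]

\emph{The dual of $F_r$.} The module $F_r$ is the annihilator of $I$ in $B$, multiplied by $\theta_1\cdots\theta_r$. The Frobenius form identifies this annihilator with $(B/I)^\vee=F_0^\vee$. Since $F_0$ is free, the elements of $F_r^\vee$ are exactly the maps $b\mapsto\varepsilon(gb)$ with $g\in F_0$. Also $\xi=G\,\theta_1\cdots\theta_r$, where $G=\det(g_{ji})$. So $M^*$ consists of the forms
\begin{equation}\label{eq:forms}
f\longmapsto\lambda\big(\varepsilon(Gfg)\big),\qquad g\in F_0 .
\end{equation}

\emph{Comparison with the evaluation.} Let $\Pi$ be the product of the $x_i-x_j$ over the pairs $i<j$ which lie in different blocks of $\kk$. We evaluate colorings in the domain $\QQ[x_1,\dots,x_n]/(p_1)$. Since $IG=0$, the element $G$ vanishes on colorings which are not closed. On a closed standard coloring it equals the Jacobian $\det(\partial p_j/\partial a_i)$. By the Vandermonde formula this is $\kappa\Pi$, for a non-zero constant $\kappa$. Hence \eqref{eq:trace} gives
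\[\varepsilon(Gf)=\kappa\,\Pi\sum_{c\text{ closed, standard}}\frac{f(c)}{Q(c)}.\]

For $\lambda$ we may take
\[\lambda(a)=\text{constant term of }\sum_{\sigma\in S_n/S_\kk}\sigma\Big(\frac{x_\star^{n-1}a}{\Pi}\Big).\]
Indeed, up to sign, this is the integral of $x_\star^{n-1}a$ over $U(n)/\prod_iU(k_i)$. The marked line fibers this manifold over $\mathbb{CP}^{n-1}$. The class $x_\star^{n-1}$ is dual to a fiber up to sign, and the cohomology ring of the fiber is $A/J$.

Every closed coloring is obtained from a standard one by a unique coset in $S_n/S_\kk$. So $\lambda(\varepsilon(Gfg))$ is $\kappa$ times the constant term of $\langle x_\star^{n-1}fg\rangle$. The common kernel of the forms \eqref{eq:forms} is therefore the radical of Definition \ref{dfn:S0}.
\end{proof}

\subsection{Graded dimension}
We can now prove the conjecture of \cite[\S3.4]{RW}.

\begin{thm}\label{thm:dim}
For every marked vinyl graph, $\dim_q\syf_0(\Gamma)=\egd(\Gamma)$.
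\end{thm}

\begin{proof}
Put $\mathcal P_\Gamma(y)=\sum_jy^jq^{-2j}\dim_q\HH_j(A_\kk,B(\Gamma))$. By the trace property, this series depends only on the closure of $\Gamma$. It satisfies the MOY relations, because the bimodules do. On nested circles with labels $k_1,\dots,k_l$ it equals
\[\prod_{i=1}^l\prod_{j=1}^{k_i}\frac{1+yq^{2j-2}}{1-q^{2j}}.\]
By \eqref{eq:reduce}, Lemma \ref{lem:acyclic} and Proposition \ref{prop:resolution},
\[\dim_q\syf_0(\Gamma)=q^{n-1}\,\frac{1-q^2}{1+y}\,\mathcal P_\Gamma(y)\Big|_{y=-1}.\]
The right-hand side vanishes on $l\geq2$ nested circles. On a single circle the product telescopes, and the value is $q^{n-1}(1-q^2)/(1-q^{2n})=1/[n]$.
\end{proof}

\section{Moving derivations along a braid}\label{sec:sliding}

In this section $A=A_{(k,\dots,k)}$ and $C=C(\beta)$. All statements and proofs hold without change for $A'$ and $C'$. We use extensions between Soergel bimodules as additional morphisms, a point of view found for instance in \cite{Mak}.

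\begin{prop}\label{prop:slide}
Let $u$ be a homogeneous derivation of $A$. There are classes $\eta^p\in\Ext^1_{A\otimes A}(C^p,C^{p-1})$, of the same internal degree as $u$, such that
\[u^R-(wuw^{-1})^L=d\eta+\eta d .\]
\end{prop}

\begin{proof}
Let $X$ and $Y$ be bounded complexes of bimodules which are free of finite rank on each side. For $j=0,1$, let $[X,Y]_j$ be the zeroth cohomology of the complex with terms $\bigoplus_p\Ext^j_{A\otimes A}(X^p,Y^{p+i})$. These groups depend only on the homotopy types of $X$ and $Y$.

Tensoring with a term of $C$ is exact. So $-\otimes_AC$ induces maps
\[[X,Y]_j\to[X\otimes_AC,Y\otimes_AC]_j .\]
By (R1) they are bijective, with inverses induced by $-\otimes_AC(\beta^{-1})$. Take $X=Y=A$. We find that $a\mapsto a^L$ is a bijection from $A$ to $[C,C]_0$, and that $v\mapsto v^L$ is a bijection from the derivations of $A$ to $[C,C]_1$. In particular,
\[u^R-v^L=d\eta+\eta d\]
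for some derivation $v$ and some $\eta$, which we may take homogeneous.

It remains to identify $v$. Let $f\in\Lambda$. On any extension of $C^p$ by $C^{p'}$, the endomorphism $f^L-f^R$ kills the submodule and has its image in it. It thus defines a bimodule map $C^p\to C^{p'}$. This gives a linear map from $\Ext^1$ to $\Hom$ which commutes with composition by $d$ on either side. It sends $v^L$ to $v(f)^L$ and $u^R$ to $u(f)^R$.

Hence $v(f)^L$ and $u(f)^R$ are homotopic. By (R2), $v(f)=w(u(f))$. As $w$ fixes $\Lambda$, the derivations $v$ and $wuw^{-1}$ agree on $\Lambda$. They are therefore equal, because $A$ is a domain of characteristic zero which is finite over $\Lambda$.
\end{proof}

Let $\widetilde A=A_\kk$ for a refinement $\kk$ of $(k,\dots,k)$, possibly the trivial one. Put $\widetilde C=\widetilde A\otimes_AC\otimes_A\widetilde A$.

\begin{thm}\label{thm:gauge}
Let $v$, $u_0$ and $u_1$ be derivations of $\widetilde A$ of the same degree. Suppose that $u_0$ and $u_1$ preserve $A$, and that $u_1=wu_0w^{-1}$ on $A$. Then there is an isomorphism of bigraded complexes
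\[\Tot(\widetilde C,v+u_0-u_1)\simeq\Tot(\widetilde C,v).\]
\end{thm}

\begin{proof}
Regard $\widetilde A$ as an $(\widetilde A,A)$-bimodule or as an $(A,\widetilde A)$-bimodule. In both cases the map $f\mapsto f-\epsilon u_i(f)$ shows that $u_i^L=u_i^R$. So tensoring the identity of Proposition \ref{prop:slide} with $\widetilde A$ on both sides gives $u_0^R-u_1^L=d\eta+\eta d$ on $\widetilde C$. By Lemma \ref{lem:iota}, on Hochschild homology we have
\[\iota_{u_0-u_1}=d\eta_*+\eta_*d,\]
and $\eta_*$ anticommutes with $\iota_z$ for every derivation $z$.

On $\HH_*(\widetilde A,\widetilde C^p)$, put $h=(-1)^p\eta_*$ and $d_z=(-1)^p\iota_z$. The relations become
\[dh-hd=d_{u_0-u_1},\qquad h\,d_z=d_z\,h .\]
The map $h$ lowers both $p$ and $j$ by one. So it is nilpotent, and it preserves the bidegree. The two relations give $dh^i=h^id+i\,h^{i-1}d_{u_0-u_1}$. Consequently
\[(d+d_v)\exp(h)=\exp(h)\,(d+d_{v+u_0-u_1}),\]
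and $\exp(h)$ is the required isomorphism.
\end{proof}

\section{Colored $\gl_0$-homology}\label{sec:gl0}

\subsection{Definition}
Take a braid closure diagram with all strands labeled $k$ and a base point anywhere. Cut it along the ray through the base point, to get a braid $\beta$ with a marked strand. As prescribed in \cite[\S6.3]{RW}, replace the base point by a digon with labels $k-1$ and $1$, and mark the edge of label $1$. For $k=1$ there is nothing to replace.

Algebraically, this enlarges $P$ to $\widetilde P=A_{(k-1,1)}$, and $A=P\otimes U$ to $\widetilde A=\widetilde P\otimes U$. It replaces $C(\beta)$ by $\widetilde C=\widetilde A\otimes_AC(\beta)\otimes_A\widetilde A$. The terms of $\widetilde C$ are sums of shifted bimodules of marked graphs. By Proposition \ref{prop:resolution}, its differential descends to their spaces $\syf_0$. Under the dictionary between foams and bimodules \cite{RWsym}, the resulting maps are those induced by the usual foams.

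\begin{dfn}
The \emph{$k$-colored $\gl_0$-homology} $H^k_{\gl_0}(\beta)$ is the homology of the complex $\syf_0(\widetilde C)$.
\end{dfn}

\subsection{Comparison with HOMFLY--PT homology}

\begin{thm}\label{thm:main}
If $\beta$ closes to a knot, then $H^k_{\gl_0}(\beta)\simeq\Hr^k(\beta)$. The tridegree $(p,j,e)$ corresponds to the bidegree $(p-j,\,e-2j+n-1)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:acyclic} and Proposition \ref{prop:resolution}, the projection
\[q^{n-1}\Tot(\widetilde C',V)\to\syf_0(\widetilde C)\]
is a quasi-isomorphism. We compute the left-hand side in three steps.

\emph{Moving $V$ to the marked strand.} Let $D_s=\sum_{x\in\XX_s}\partial/\partial x$. Write $D$ for the $D_s$ of the marked strand, and put $W=D-k\,\partial/\partial x_\star$. Since $n=mk$,
\[V-mW=\sum_{s=1}^m(D_s-D).\]
This lies in the space of combinations $\sum_sc_sD_s$ with $\sum_sc_s=0$. Such combinations kill $p_1$, and $w$ acts on them by permuting the $D_s$. Since $\beta$ closes to a knot, the permutation is an $m$-cycle, so $1-w$ is invertible on this space. Thus $V-mW=u_0-u_1$, with $u_0$ and $u_1$ as in Theorem \ref{thm:gauge}, and
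\[\Tot(\widetilde C',V)\simeq\Tot(\widetilde C',mW).\]

\emph{The homology of $\iota_W$.} Let $B$ be a term of $C(\beta)$. By Lemma \ref{lem:rings}, \eqref{eq:reduce} and \eqref{eq:split},
\[\HH_*(\widetilde A',\widetilde B')\simeq\big(T(B)\otimes_A\widetilde A'\big)\otimes{\textstyle\bigwedge}(\theta_2,\dots,\theta_k),\]
naturally in $B$. Since $W$ kills $U$, the operator $\iota_W$ becomes the Koszul differential of the elements
\[W(p_j)=j\,\big(p_{j-1}(\XX)-kx_\star^{j-1}\big),\qquad 2\leq j\leq k .\]
Together with $x_\star$, these elements freely generate $\widetilde P$. Together with $p_1$ and the generators of $U$, they freely generate $\widetilde A$. As $T(B)$ is free over $A$, the Koszul complex is a resolution of its zeroth homology.

The quotient of $\widetilde P$ by the $W(p_j)$ is $\QQ[x_\star]$. The induced map $P\to\QQ[x_\star]$ is the surjection which sets every variable of $\XX$ equal to $x_\star$. Put $T_0=T(\beta)\otimes_P\QQ[x_\star]$. We have obtained a quasi-isomorphism
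\[\Tot(\widetilde C',mW)\to T_0/p_1T_0 .\]

\emph{Removing the last variable.} The two actions of $A$ on $T(\beta)$ agree. So (R2) shows that $p_1(\XX_1),\dots,p_1(\XX_m)$ are all homotopic on it, through $A$-linear homotopies. Hence $p_1$ and $nx_\star$ are homotopic endomorphisms of $T_0$, and their cones are isomorphic. Both act injectively, since the terms of $T_0$ are free over $U[x_\star]$. Therefore $T_0/p_1T_0$ has the same triply graded homology as
\[T_0/x_\star T_0=T(\beta)\otimes_P\QQ .\]
The statement about degrees follows from Notation \ref{not:tot}, as $\deg V=-2$.
\end{proof}

\subsection{Invariance}
By Theorems \ref{thm:Wed} and \ref{thm:main}, the two-strand braid $\sigma_1$ has one-dimensional homology. We fix the overall shift of the Rickard complex so that this homology lies in bidegree $(0,0)$. For $k=1$ this is the convention of \cite{RW}.

\begin{cor}\label{cor:main}
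If $\beta$ closes to a knot $K$, the bigraded space $H^k_{\gl_0}(\beta)$ depends only on $K$ and $k$. Its Euler characteristic is $\Delta_K(q^k)$. If $K$ is non-trivial, then
\[\dim H^{k+1}_{\gl_0}(K)\geq3\dim H^k_{\gl_0}(K)\qquad\text{and}\qquad\dim H^k_{\gl_0}(K)\geq3^k .\]
\end{cor}

\begin{proof}
Theorems \ref{thm:Wed} and \ref{thm:main} give invariance up to a shift which is linear in $m-1$ and in the writhe. This shift vanishes for $\sigma_1$. The complexes of $\sigma_1$ and $\sigma_1^{-1}$ are dual, because mirror foams are adjoint for the form which defines $\syf_0$. So the shift also vanishes for $\sigma_1^{-1}$, and hence for every braid.

The Euler characteristic is the reduced colored HOMFLY--PT polynomial at $a=1$, which is $\Delta_K(q^k)$. In particular the total dimension is odd.

Finally, $\dim\Hr^1(K)$ is at least the dimension of the reduced rational Khovanov homology of $K$ \cite{Ras}. For non-trivial $K$ the latter exceeds $1$ \cite{KM}. So $\dim\Hr^1(K)\geq3$, and we conclude with Theorem \ref{thm:Wed} (2).
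\end{proof}

\begin{rmk}
The base point was arbitrary. So for knots the rectification of \cite{RW} does not change the homology, as expected in \cite[\S4.1]{RW}. Theorem \ref{thm:main} also shows that the spectral sequence of \cite[\S5]{RW} has no non-zero differential from the triply graded page onwards.
\end{rmk}

\section{Generalizations}\label{sec:general}

\subsection{Symmetric $\gl_N$-homology}
Let $N\geq1$ and $V_N=\sum_ix_i^N\partial/\partial x_i$. By \cite[\S\S5--6]{RWsym}, the non-equivariant $k$-colored symmetric $\gl_N$-homology $H^k_{\gl_N}(\beta)$ is the homology of $\Tot(C(\beta),V_N)$, up to an overall shift. Put
\[Z=P\big/\big(p_N(\XX),\dots,p_{N+k-1}(\XX)\big).\]
By a Vandermonde argument, the only common zero of these $k$ power sums is the origin. So they form a regular sequence, and $\dim Z=\binom{N+k-1}{k}$.

\begin{thm}\label{thm:glN}
If $\beta$ closes to a knot $K$, then up to an overall shift
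\[H^k_{\gl_N}(K)\simeq H\big(T(\beta)\otimes_PZ\big),\]
where the tridegree $(p,j,e)$ corresponds to $(p-j,\,e+(2N-2)j)$. Moreover
\[\dim H^k_{\gl_N}(K)\geq\binom{N+k-1}{k}-1+\dim H^k_{\gl_0}(K).\]
In particular, $\dim H^k_{\gl_N}(K)=\binom{N+k-1}{k}$ if and only if $K$ is trivial.
\end{thm}

\begin{proof}
The derivation $V_N$ is a sum of $m$ derivations, one on each strand, which $w$ permutes cyclically. Let $W_N$ be the one on the marked strand. As in the proof of Theorem \ref{thm:main}, Theorem \ref{thm:gauge} lets us replace $V_N$ by $mW_N$. In \eqref{eq:split}, the operator $\iota_{W_N}$ is the Koszul differential of the elements $W_N(p_j)=j\,p_{N+j-1}(\XX)$, for $1\leq j\leq k$. This gives the isomorphism.

The complex $T(\beta)$ is a bounded complex of free graded $P$-modules whose degrees are bounded below. So it is homotopy equivalent to a minimal such complex $T_{\min}$. The total rank of $T_{\min}$ is $\dim\Hr^k(K)$, which is finite and odd by Theorem \ref{thm:main} and Corollary \ref{cor:main}.

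Let $f_s(x)=\prod_{l=0}^{N-1}(x-ls)$. Let $Z_s$ be the quotient of $P$ by the elements $\sum_{x\in\XX}f_s(x)x^{j-1}$, for $1\leq j\leq k$. With $\deg s=2$, these elements and $s$ form a homogeneous regular sequence in $P[s]$. So the family $Z_s$ is free over $\QQ[s]$, with $Z_0=Z$.

For $s\neq0$, each multiset $z$ of $k$ roots of $f_s$ defines a point of $Z_s$. There are $\dim Z$ such multisets, so $Z_s$ is the product of the corresponding residue fields $\QQ_z$. By semicontinuity, for generic $s$,
\[\dim H(T_{\min}\otimes_PZ)\geq\sum_z\dim H(T_{\min}\otimes_P\QQ_z).\]
Every summand is odd, hence at least $1$. The summand $z=(0,\dots,0)$ equals $\dim\Hr^k(K)$. This proves the inequality. The last statement follows from Corollary \ref{cor:main}, since the homology of the unknot is $Z$.
\end{proof}

For $N=1$ we have $Z=\QQ$. So in every color the $\gl_1$-homology and the $\gl_0$-homology of a knot are two regradings of the same space. For $k=N=1$, the theorem gives the equality of ranks conjectured by Marino \cite[Conjecture 6.5]{Mar}.

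\subsection{Links and coefficients}
Sections \ref{sec:resolution} and \ref{sec:sliding} apply to all braids. For a link, however, Theorem \ref{thm:gauge} only moves $V$ to one strand of each component. The resulting derivation records how many strands each component has, and we do not prove that the homology is independent of these numbers.

We used characteristic zero to work with power sums, to invert $1-w$ and to form $\exp(h)$. Some restriction is necessary: over $\mathbb F_3$, symmetric $\gl_1$-homology is not a knot invariant \cite[Example 6.4]{Mar}.

\section{A few examples}\label{sec:examples}

Let $\Gamma$ be the graph which merges $n$ strands of label $1$ into one strand and splits it again. Mark any of the $n$ strands. By Lemma \ref{lem:rings}, the complex $F$ of Section \ref{sec:resolution} is the Koszul complex of the $V(p_j)$ on $A'_{(1,\dots,1)}$. So $\syf_0(\Gamma)$ is the cohomology ring of the variety of full flags in $\mathbb C^{n-1}$. Its graded dimension is $[n-1]!=[n]!/[n]$, in agreement with Theorem \ref{thm:dim}.

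For the unknot in color $k$, the marked graph is a circle with one digon. Here $\widetilde A'/J=\QQ$, so $H^k_{\gl_0}$ is one-dimensional.

For the trefoil, the Euler characteristic $q^{2k}-1+q^{-2k}$ has three terms in every color. The homology has dimension $3$ for $k=1$ \cite[\S7]{RW}, and dimension at least $3^k$ in general.

For the torus knot $T(3,4)$, the reduced triply graded homology has dimension $11$ \cite{DGR,Ras}. Hence $H^1_{\gl_0}$ has dimension $11$ and $H^k_{\gl_0}$ has dimension at least $11^k$. The knot Floer homology has dimension $5$, so none of the colored theories is isomorphic to it.

\end{document}
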